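# A short proof of asymptotic normality in current status linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom and Hendrickx proved that the regression parameter in the current status linear model can be estimated at rate $\sqrt n$, without smoothing, by a zero-crossing of a score function built from the maximum likelihood estimator (MLE) of the error distribution. We give a short proof of their theorem, covering existence, consistency and asymptotic normality in any dimension. No rate of convergence for the MLE is needed. Its place is taken by a deterministic inequality for the residuals of an isotonic fit. The argument also gives a version of the theorem without truncation.

## 1. Introduction

In many regression problems the response cannot be recorded exactly. Under current status censoring each subject is inspected once, at a time $T$, and one learns only whether the response $Y$ is at most $T$. The linear model for such data, with unspecified error distribution, is a close relative of the binary choice model of econometrics. For the profile MLE of the regression parameter, consistency goes back to Cosslett [4], and a cube-root rate was obtained in [11].

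Groeneboom and Hendrickx [5] insert the MLE of the error distribution, computed for each fixed regression parameter, into a score equation. Their main result, Theorem 4.1 of [5], says that this equation has a generalized root, and that every such root is consistent and asymptotically normal at rate $\sqrt n$. The method was extended to single index models in [2] and to partially linear index models in [16].

The proof in [5] starts from an $n^{-1/3}$ bound for the $L_2$-error of the MLE, uniform in the parameter and obtained by bracketing and peeling. A conditional expectation is then approximated by a step function adapted to the MLE, so that the critical remainder is of the order of the squared error. The later treatments [1, 2] also rest on a uniform cube-root bound, with a logarithmic factor. In [1] the root is replaced by a minimizer of the norm of the score, which avoids the existence proof but changes the estimator.

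We show that consistency of the MLE is enough. The critical remainder is bounded, for every sample, by the fluctuation of the data within a single interval of constancy of the MLE (Lemma 3.1). These intervals shrink, so asymptotic equicontinuity makes the remainder negligible.

This idea has precedents. Lemma 3.1 is a relative of Marshall's lemma [10] and of the Kiefer–Wolfowitz theorem [8]. An $o_p(n^{-1/2})$ form of that theorem follows from strict concavity and weak convergence alone; see Beare and Fang [3]. Linear functionals of the Grenander estimator are studied in [7, 13], and isotonic corrections are bounded by local oscillations in [15]. From [5] we keep the centering of the covariate at its conditional mean, the use of Brouwer's theorem, and the sign of a conditional covariance, for which see also [9]. Our contribution is a finite-sample form of the Kiefer–Wolfowitz principle that holds at a random, misspecified parameter value, together with the proof it makes possible.

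Section 2 describes the model and Section 3 treats the MLE. Section 4 states the theorem and its untruncated version, and Section 5 compares the proofs. All proofs are in Section 6.

## 2. Model description

We observe $n$ independent copies of $(T,X,\Delta)$, where $X\in\mathbb R^k$ and $\Delta=1\{\beta_0'X+e\le T\}$. The error $e$ is independent of $(T,X)$ and has distribution function $F_0$. For $\beta$ in the parameter set $\Theta$, put $U_\beta=T-\beta'X$, and write $U_0=U_{\beta_0}$. Then
$$E(\Delta\mid T,X)=F_0(U_0),\qquad U_0-U_\beta=(\beta-\beta_0)'X .$$
Fix jointly measurable versions, defined for all real $u$, of
$$F_\beta(u)=E(\Delta\mid U_\beta=u),\qquad \phi_\beta(u)=E(X\mid U_\beta=u),$$
with $F_{\beta_0}=F_0$. We write $\phi_0=\phi_{\beta_0}$.

Let $P$ be the law of $(T,X,\Delta)$ and $\mathbb P_n$ the empirical measure. If a function $h$ depends on the sample, then $Ph$, the $L_2(P)$-norm $\|h\|_2$ and conditional expectations of $h$ are computed with the sample held fixed. The total variation of a function $g$ on $\mathbb R$ is denoted by $V(g)$.

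For fixed $\beta$, the MLE $\hat F_{n,\beta}$ maximizes
$$\mathbb P_n\big[\Delta\log F(U_\beta)+(1-\Delta)\log\{1-F(U_\beta)\}\big]$$
over distribution functions $F$. Fix $\epsilon\in(0,1/2)$, let $w=1_{[\epsilon,1-\epsilon]}$, and define the truncated residuals
$$\hat r_{n,\beta}=w(\hat F_{n,\beta}(U_\beta))\{\Delta-\hat F_{n,\beta}(U_\beta)\},\qquad r_\beta=w(F_\beta(U_\beta))\{\Delta-F_\beta(U_\beta)\}.$$
The simple score function of [5] and its population counterpart are
$$\psi_n(\beta)=\mathbb P_n[X\hat r_{n,\beta}],\qquad \psi(\beta)=P[Xr_\beta].$$

## 3. Behavior of the MLE

The likelihood determines $\hat F_{n,\beta}$ at the observed values of $U_\beta$, and only these enter $\psi_n$. We extend $\hat F_{n,\beta}$ to a nondecreasing step function on $\mathbb R$ that takes no further values. Its level sets are intervals, which we call *blocks*.

The MLE is the slope of the greatest convex minorant of the cumulative sum diagram of the indicators, ordered by $U_\beta$ with ties pooled ([6, Proposition 1.2]; [12, Chapter 1]). The diagram lies above the minorant and meets it at the ends of each linear piece. Hence, for a block $L$ on which $\hat F_{n,\beta}=a$, and for every $v$,
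$$\mathbb P_n[(\Delta-a)1\{U_\beta\in L\}]=0,\qquad \mathbb P_n[(\Delta-a)1\{U_\beta\in L,\ U_\beta\le v\}]\ge0. \tag{3.1}$$
We use nothing else about the MLE. The following lemma holds for every sample and every $\beta$.

**Lemma 3.1.** *Let $S$ be a union of blocks and let $r=\{\Delta-\hat F_{n,\beta}(U_\beta)\}1_S(U_\beta)$.*

*(i) If $g$ is nondecreasing, then $\mathbb P_n[g(U_\beta)r]\le0$.*

*(ii) If $g$ has bounded variation and $F$ is any nondecreasing function, then*
$$\big|\mathbb P_n[g(U_\beta)r]\big|\le V(g)\,\sup_I\big|\mathbb P_n[\{\Delta-F(U_\beta)\}1_I(U_\beta)]\big|,$$
*where $I$ ranges over the intervals contained in a single block of $S$.*

For consistency we need two conditions. Fix $\epsilon'\in(0,\epsilon)$ and let $c(p)=\min\{\max(p,\epsilon'),1-\epsilon'\}$.

- **(C1)** $\Theta$ is compact and has $\beta_0$ in its interior, $\|X\|\le R$ for a constant $R$, and each $U_\beta$ has a density.
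- **(C2)** For each $\beta\in\Theta$, the function $c\circ F_\beta$ is nondecreasing, and $F_\beta(U_\beta)\notin\{\epsilon,1-\epsilon\}$ almost surely.

**Lemma 3.2.** *Assume (C1) and (C2). On an event of probability one, the following hold for every convergent sequence $\beta_n\to\beta$ in $\Theta$.*

*(i) Both $c(\hat F_{n,\beta_n}(U_\beta))$ and $c(\hat F_{n,\beta_n}(U_{\beta_n}))$ converge to $c(F_\beta(U_\beta))$ in $L_2(P)$.*

*(ii) $w(\hat F_{n,\beta_n}(U_{\beta_n}))\to w(F_\beta(U_\beta))$ and $\hat r_{n,\beta_n}\to r_\beta$ in $L_2(P)$.*

*(iii) $\psi_n(\beta_n)\to\psi(\beta)$.*

The lemma also applies along subsequences, since the missing terms can be set equal to $\beta$.

## 4. $\sqrt n$-consistent estimation of the regression parameter

### 4.1. The simple score estimate

The function $\psi_n$ takes finitely many values and need not have a zero. Following [5], we use a weaker notion.

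**Definition 4.1.** A point of $\Theta$ is a *zero-crossing* of $\psi_n$ if, for each component $\psi_{n,j}$, it lies in the closure of both $\{\beta\in\Theta:\psi_{n,j}(\beta)\le0\}$ and $\{\beta\in\Theta:\psi_{n,j}(\beta)\ge0\}$.

The parameter is identified by the next condition.

- **(C3)** For each $\beta\ne\beta_0$ in $\Theta$, the vector $w(F_\beta(U_\beta))\operatorname{Cov}(X,F_0(U_0)\mid U_\beta)$ is nonzero with positive probability.

**Lemma 4.1.** *Under (C1) and (C3), $(\beta-\beta_0)'\psi(\beta)>0$ for all $\beta\ne\beta_0$ in $\Theta$.*

Asymptotic normality requires two local conditions. Write $D_\epsilon=\{u:\epsilon\le F_0(u)\le1-\epsilon\}$.

- **(C4)** $F_0$ is continuous. On $D_{\epsilon'}$ it has a continuous positive derivative $f_0$, and the density of $U_0$ is positive there.
- **(C5)** On some neighborhood of $D_\epsilon$, the components of $\phi_\beta$ converge pointwise to those of $\phi_0$ as $\beta\to\beta_0$, and their variations stay bounded.

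**Theorem 4.1** (Groeneboom and Hendrickx). *Assume (C1)–(C5). Let $\hat\beta_n\in\Theta$ be any estimator that is a zero-crossing of $\psi_n$ whenever one exists.*

*(i) [Existence] Almost surely, $\psi_n$ has a zero-crossing for all large $n$.*

*(ii) [Consistency] $\hat\beta_n\to\beta_0$ almost surely.*

*(iii) [Asymptotic normality] Let*
$$A=E\big[1_{D_\epsilon}(U_0)f_0(U_0)\operatorname{Cov}(X\mid U_0)\big],$$
$$B=E\big[1_{D_\epsilon}(U_0)F_0(U_0)\{1-F_0(U_0)\}\operatorname{Cov}(X\mid U_0)\big].$$
*If $A$ is nonsingular, then $\sqrt n(\hat\beta_n-\beta_0)\to N(0,A^{-1}BA^{-1})$ in distribution.*

**Remark 4.1.** The hypotheses of Theorem 4.1 of [5] are labeled (A1)–(A5) there, together with a covariance condition. They give ours as follows.

- (C1) is contained in (A1) and (A5). Condition (C4) is contained in (A2) and (A3), taken at $\beta_0$.
- By (A2), $F_\beta$ is continuous and has a positive derivative wherever its value lies in $[\epsilon',1-\epsilon']$. It therefore passes each of these levels at most once, and upwards. This gives (C2).
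- (C3) is the covariance condition. It necessarily refers to $\beta\ne\beta_0$, since the covariance vanishes at $\beta_0$. A conditional covariance is determined only up to null sets, so its not vanishing identically means that it is nonzero with positive probability.
- (A5) makes $\phi_\beta(u)$ continuous in $\beta$ and piecewise twice continuously differentiable in $u$. Its wording does not mention uniform bounds, but the normality proof in [5] takes from it a bound on the derivative of $\phi_\beta$ and applies that bound uniformly in $\beta$. We read (A5) in the same way. Condition (C5) retains only bounded variation near $\beta_0$, and allows jumps.

We do not use (A4), convexity of $\Theta$, or smoothness of $E(XX'\mid U_\beta=u)$. Parts (i) and (ii), stated in probability in [5], hold almost surely and need only (C1)–(C3).

#### 4.1.1. Road map of the proof

Parts (i) and (ii) follow from Lemmas 3.2 and 4.1. For part (iii) we write, with $\hat r=\hat r_{n,\beta}$,
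$$\psi_n(\beta)=\mathbb P_n[\phi_\beta(U_\beta)\hat r]+(\mathbb P_n-P)[\{X-\phi_\beta(U_\beta)\}\hat r]+P[\{X-\phi_\beta(U_\beta)\}\hat r].$$
The first term is negligible by Lemma 3.1. The second gives the normal limit, by equicontinuity. In the third, the estimation error of the MLE cancels, because $X-\phi_\beta(U_\beta)$ is orthogonal to all bounded functions of $U_\beta$. What remains is $A(\beta-\beta_0)$ to first order.

### 4.2. Truncation

Section 4.4 of [5] conjectures that the theorem remains true for $\epsilon=0$. We prove this under the following global form of the conditions, which requires no positive lower bound on any density.

**Theorem 4.2.** *Let $\epsilon=0$, so that $w=1$ on $[0,1]$ and $D_0=\mathbb R$. Assume (C1), (C3) and (C5). Suppose that every $F_\beta$ is nondecreasing, and that $F_0$ is Lipschitz and strictly increasing on $\{0<F_0<1\}$. Then the conclusions of Theorem 4.1 hold, with $f_0$ the almost everywhere derivative of $F_0$.*

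## 5. Discussion

The proof below dispenses with several parts of the argument in [5]:

- the uniform rate for the MLE, with its bracketing and peeling arguments;
- the step-function approximation of $\phi_\beta$;
- differentiation of $F_\beta$ and of the truncated population score with respect to $\beta$;
- the smoothing and limiting argument in the existence proof.

From empirical process theory it takes only the Donsker property of half-spaces and the standard permanence properties of Donsker classes. These concern fixed classes of functions and say nothing about the MLE.

We have not treated the two kernel-based estimators that are also studied in [5].

## 6. Appendix: proofs

### 6.1. Standard tools

We use the following facts from [14, Sections 2.1, 2.5, 2.6 and 2.10].

- The indicators of the open and closed half-spaces of a Euclidean space form a Donsker class.
- For uniformly bounded classes, the Donsker property is preserved by symmetric convex hulls, uniform closures, sums, and multiplication by a fixed bounded function.
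- A Donsker class is almost surely Glivenko–Cantelli, and its empirical process is asymptotically equicontinuous.

A bounded nondecreasing $g\ge0$ equals $\int_0^{\sup g}1\{g>s\}\,ds$, and the Riemann sums converge uniformly. By the Jordan decomposition, any $g$ of bounded variation is thus a constant plus a signed mixture, of total mass $V(g)$, of indicators of half-lines. Composing with $U_\beta$ turns half-lines into half-spaces.

It follows that, for each $K$, the functions
$$g_1(U_\beta)+\Delta g_2(U_\beta)+X^{(j)}g_3(U_\beta)+\Delta X^{(j)}g_4(U_\beta),$$
where $\beta\in\Theta$, $X^{(j)}$ is a coordinate of $X$, and $\sup|g_i|+V(g_i)\le K$, form a Donsker class $\mathcal G_K$. Therefore, almost surely,
$$\sup_{h\in\mathcal G_K}|(\mathbb P_n-P)h|\to0\quad\text{for all }K, \tag{6.1}$$
and, whenever $\eta_n=o_p(1)$,
$$\sup\big\{|(\mathbb P_n-P)(h_1-h_2)|:\ h_1,h_2\in\mathcal G_K,\ \|h_1-h_2\|_2\le\eta_n\big\}=o_p(n^{-1/2}). \tag{6.2}$$
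Statements about suprema are understood in outer probability, and vectors are treated coordinatewise. Bounds on $\sup|g|+V(g)$ are inherited by products, and $w\circ\hat F_{n,\beta}$ is the indicator of an interval. So all functions to which we apply (6.1) and (6.2) lie in one $\mathcal G_K$.

The indicator of a half-line with endpoint $v$ can differ at $U_b$ and $U_\beta$ only if $|U_\beta-v|\le R\|b-\beta\|$. The same mixture representation therefore gives
$$P|g(U_b)-g(U_\beta)|\le V(g)\,\sup_vP\big(|U_\beta-v|\le R\|b-\beta\|\big). \tag{6.3}$$
The supremum tends to zero as $b\to\beta$, because the distribution function of $U_\beta$ is uniformly continuous.

### 6.2. Behavior of the MLE

**Proof of Lemma 3.1.** Let $M(v)=\mathbb P_n[r\,1\{U_\beta\le v\}]$, and let $u_1<\dots<u_m$ be the distinct observed values of $U_\beta$. By (3.1), complete blocks contribute nothing to $M$. Moreover $M\ge0$, $M=0$ outside $S$, and $M(u_m)=0$. Summation by parts gives
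$$\mathbb P_n[g(U_\beta)r]=-\sum_{i<m}M(u_i)\{g(u_{i+1})-g(u_i)\}.$$
This proves (i), and reduces (ii) to bounding $M(v)$ for $v\in S$.

Let $v$ lie in the block $L$, with value $a$. Put $I_-=L\cap(-\infty,v]$ and $I_+=L\cap(v,\infty)$. By (3.1),
$$M(v)=\mathbb P_n[(\Delta-a)1_{I_-}(U_\beta)]=\mathbb P_n[(a-\Delta)1_{I_+}(U_\beta)].$$
If $F(v)\le a$, then $F\le a$ on $I_-$, so replacing $a$ by $F(U_\beta)$ can only increase the first expression. If $F(v)>a$, then $F>a$ on $I_+$, so the same replacement can only increase the second. In both cases $M(v)$ is at most the supremum in (ii). ∎

**Proof of Lemma 3.2.** Work on the event (6.1), and abbreviate $\hat F=\hat F_{n,\beta_n}$. The residuals are orthogonal to $c\circ\hat F$ by (3.1), and Lemma 3.1(i) applies to $g=c\circ F_\beta$ with $S=\mathbb R$. Hence
$$0\le\mathbb P_n\big[\{\Delta-\hat F(U_{\beta_n})\}\,(c\circ\hat F-c\circ F_\beta)(U_{\beta_n})\big].$$
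By (6.1) and (6.3), replacing $\mathbb P_n$ by $P$ and then $U_{\beta_n}$ by $U_\beta$ changes the right side by $o(1)$. Put $p=F_\beta(U_\beta)$ and $q=\hat F(U_\beta)$, and condition on $U_\beta$. Since $c$ is nondecreasing and 1-Lipschitz,
$$\|c(q)-c(p)\|_2^2\le P[(q-p)\{c(q)-c(p)\}]\le o(1).$$
Together with (6.3), this proves (i).

The bounded functions $s\mapsto w(s)$ and $s\mapsto w(s)(\Delta-s)$ do not change when $s$ is replaced by $c(s)$. They are continuous except at $\epsilon$ and $1-\epsilon$, which $c(p)$ avoids almost surely. So (i) implies (ii). Finally, (6.1) gives $\psi_n(\beta_n)=P[X\hat r_{n,\beta_n}]+o(1)$, and (iii) follows from (ii). ∎

### 6.3. Asymptotic behavior of the simple score estimate

**Proof of Lemma 4.1.** Put $W=w(F_\beta(U_\beta))$ and $m=U_\beta+(\beta-\beta_0)'\phi_\beta(U_\beta)$. Both are functions of $U_\beta$. Since $r_\beta$ and $X-\phi_\beta(U_\beta)$ have conditional mean zero given $U_\beta$,
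$$\psi(\beta)=P[\{X-\phi_\beta(U_\beta)\}r_\beta]=P\big[W\{X-\phi_\beta(U_\beta)\}\{F_0(U_0)-F_0(m)\}\big].$$
Consequently
$$(\beta-\beta_0)'\psi(\beta)=P\big[W(U_0-m)\{F_0(U_0)-F_0(m)\}\big].$$
The integrand is nonnegative. If the integral vanishes, then $F_0(U_0)=F_0(m)$ almost surely on $\{W=1\}$. The conditional covariance in (C3) is then zero almost surely on that event, which is excluded. ∎

**Proof of Theorem 4.1, Part 1 (Existence).** Work on the event of Lemma 3.2. Let $N\subset\Theta$ be a closed ball with center $\beta_0$ and radius $\rho>0$. For all large $n$,
$$(\beta-\beta_0)'\psi_n(\beta)>0\quad\text{for all }\beta\in\partial N. \tag{6.4}$$
Otherwise a convergent subsequence of violating points would contradict Lemmas 3.2(iii) and 4.1.

For such $n$, define a continuous map $v:N\to\mathbb R^k$ by
$$v_j(\beta)=\operatorname{dist}(\beta,\{\psi_{n,j}\le0\})-\operatorname{dist}(\beta,\{\psi_{n,j}\ge0\}),$$
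where the distance to the empty set is taken to be 1. At least one of the two distances is always zero. Hence the zeros of $v$ are exactly the zero-crossings in $N$, and $v_j\psi_{n,j}>0$ wherever $v_j\ne0$.

Suppose that $v$ has no zero. Then $v'\psi_n>0$ on $N$. By Brouwer's theorem, the continuous map $\beta\mapsto\beta_0-\rho\,v(\beta)/\|v(\beta)\|$ of $N$ into itself has a fixed point. This point lies on $\partial N$ and satisfies $(\beta-\beta_0)'\psi_n(\beta)<0$, contradicting (6.4). ∎

**Proof of Theorem 4.1, Part 2 (Consistency).** When $\hat\beta_n$ is a zero-crossing, choose for each $j$ points $\beta_n^{j,-},\beta_n^{j,+}\in\Theta$ with
$$\|\beta_n^{j,\pm}-\hat\beta_n\|<1/n,\qquad \psi_{n,j}(\beta_n^{j,-})\le0\le\psi_{n,j}(\beta_n^{j,+}). \tag{6.5}$$
Otherwise put $\beta_n^{j,\pm}=\hat\beta_n$. Since $\psi_n$ is jointly Borel in the sample and the parameter, the measurable selection theorem allows us to take these points measurable.

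By Part 1, (6.5) holds almost surely for all large $n$. Lemma 3.2(iii) then shows that every limit point $\beta_*$ of $(\hat\beta_n)$ satisfies $\psi(\beta_*)=0$. By Lemma 4.1, $\beta_*=\beta_0$. As $\Theta$ is compact, $\hat\beta_n\to\beta_0$. ∎

**Proof of Theorem 4.1, Part 3 (Asymptotic normality).** Put
$$Z=\{X-\phi_0(U_0)\}1_{D_\epsilon}(U_0),\qquad \xi=Z\{\Delta-F_0(U_0)\}.$$
Conditioning gives $P\xi=0$, $P[\xi\xi']=B$ and $P[f_0(U_0)ZX']=A$. We show that, for any random $\beta_n\in\Theta$ with $d_n=\beta_n-\beta_0\to0$ almost surely,
$$\psi_n(\beta_n)=\mathbb P_n\xi+Ad_n+o_p(n^{-1/2}+\|d_n\|). \tag{6.6}$$
Abbreviate $U=U_{\beta_n}$, $\hat F=\hat F_{n,\beta_n}$ and $\hat r=\hat r_{n,\beta_n}$, and let $S_n=\{u:\epsilon\le\hat F(u)\le1-\epsilon\}$. The limits in Step 1 hold almost surely.

*Step 1: consequences of consistency.* Choose a compact interval $J$ on which (C5) holds, with $D_\epsilon\subset\operatorname{int}J$ and $J\subset\operatorname{int}D_{\epsilon'}$. By Lemma 3.2(i) and (C4), $c\circ\hat F\to F_0$ in Lebesgue measure on $D_{\epsilon'}$. These functions are monotone and the limit is continuous, so the convergence is uniform on $J$.

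At the endpoints of $J$, the values of $F_0$ are below $\epsilon$ and above $1-\epsilon$, respectively. Hence $S_n\subset J$ for large $n$. On a block of $S_n$, the function $F_0$ then oscillates by at most $2\sup_J|c\circ\hat F-F_0|$. As $f_0$ is bounded away from zero on $J$, the maximal length of these blocks tends to zero. Since $|U-U_0|\le R\|d_n\|$ and $U_0$ has a density,
$$\pi_n:=\max\{P(U\in L):L\text{ a block of }S_n\}\to0. \tag{6.7}$$

Let $g_n=\phi_{\beta_n}1_J$ and $Z_n=\{X-g_n(U)\}1_{S_n}(U)$. By (C5), the variation of $g_n$ is eventually bounded by a fixed constant. By (6.3) and dominated convergence, $g_n(U)\to(\phi_01_J)(U_0)$ in $L_2(P)$. Lemma 3.2(ii) now yields
$$\|Z_n-Z\|_2\to0,\qquad\|Z_n\hat r-\xi\|_2\to0. \tag{6.8}$$

For large $n$, $U\in J$ implies $U_0\in D_{\epsilon'}$, where $f_0$ is bounded and uniformly continuous. Therefore
$$F_0(U_0)-F_0(U)=f_0(U_0)X'd_n+o(\|d_n\|)\quad\text{uniformly on }\{U\in J\}. \tag{6.9}$$

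*Step 2: the expansion.* Since $\hat r$ vanishes unless $U\in S_n$,
$$\psi_n(\beta_n)=\mathbb P_n[g_n(U)\hat r]+(\mathbb P_n-P)[Z_n\hat r]+P[Z_n\hat r]=:Q_1+Q_2+Q_3 .$$

For $Q_1$, let $I$ be an interval inside a block of $S_n$, and put $h_I=\{\Delta-F_0(U)\}1_I(U)$. By the definition of $\pi_n$ and (6.9), uniformly in $I$,
$$Ph_I^2\le\pi_n,\qquad Ph_I=P[\{F_0(U_0)-F_0(U)\}1_I(U)]=O(\pi_n\|d_n\|).$$
Lemma 3.1(ii) with $F=F_0$, followed by (6.2) and (6.7), gives in each coordinate
$$|Q_1|\le V(g_n)\sup_I\big\{|(\mathbb P_n-P)h_I|+|Ph_I|\big\}=o_p(n^{-1/2}+\|d_n\|).$$

For $Q_2$, (6.8) and (6.2) give $Q_2=\mathbb P_n\xi+o_p(n^{-1/2})$.

For $Q_3$, note that $E(Z_n\mid U)=0$ once $S_n\subset J$. We may thus replace $\hat F(U)$ by $F_0(U)$. By (6.9) and (6.8),
$$Q_3=P[Z_n\{F_0(U_0)-\hat F(U)\}]=P[Z_n\{F_0(U_0)-F_0(U)\}]=Ad_n+o(\|d_n\|).$$
This proves (6.6).

*Step 3: conclusion.* Apply (6.6) to the $2k$ sequences $\beta_n^{j,\pm}$. The inequalities (6.5) then bound each coordinate of $\mathbb P_n\xi+A(\hat\beta_n-\beta_0)$ from both sides, so
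$$\mathbb P_n\xi+A(\hat\beta_n-\beta_0)=o_p(n^{-1/2}+\|\hat\beta_n-\beta_0\|).$$
Since $A$ is nonsingular and $\mathbb P_n\xi=O_p(n^{-1/2})$, we obtain first $\hat\beta_n-\beta_0=O_p(n^{-1/2})$, and then
$$\sqrt n(\hat\beta_n-\beta_0)=-A^{-1}\sqrt n\,\mathbb P_n\xi+o_p(1).$$
The central limit theorem completes the proof. ∎

### 6.4. The estimate without truncation

**Proof of Theorem 4.2.** Take $c$ to be the identity and $J=S_n=\mathbb R$. The proofs of Lemmas 3.2 and 4.1, of Parts 1 and 2, and of (6.8) carry over, now without any discontinuity of $w$.

The function $F_0$ is Lipschitz and is almost surely differentiable at $U_0$. By dominated convergence, the expansion (6.9) holds in $L_1(P)$. So $Q_2$ and $Q_3$ are handled as before.

For $Q_1$, the blocks need not shrink where $F_0$ equals 0 or 1. We therefore introduce the bounded weight $\omega=F_0(1-F_0)+f_0$ and redefine
$$\pi_n=\max_LP[\omega(U_0)1_L(U)],$$
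where $L$ ranges over all blocks. Conditioning on $(T,X)$ gives, uniformly in $I$,
$$Ph_I^2\le\pi_n+O(\|d_n\|^2),\qquad|Ph_I|\le R\pi_n\|d_n\|+o(\|d_n\|).$$
It remains to show that $\pi_n\to0$.

The finite measure $\mu(C)=P[\omega(U_0)1\{F_0(U_0)\in C\}]$ has no atoms. Indeed, $F_0$ takes each value in $(0,1)$ only once, and $\omega=0$ almost everywhere on $\{F_0=0\}\cup\{F_0=1\}$. For every $\eta>0$,
$$\pi_n\le\|\omega\|_\infty\,P\big(|\hat F(U)-F_0(U_0)|>\eta\big)+\sup_a\mu([a-\eta,a+\eta]).$$
The first term tends to zero by Lemma 3.2(i), and the second tends to zero as $\eta\downarrow0$. Thus (6.6) holds, and Step 3 applies unchanged. ∎

## References

[1] Balabdaoui, F. and Groeneboom, P. (2021). Profile least squares estimators in the monotone single index model. In *Advances in Contemporary Statistics and Econometrics*. Springer. arXiv:2001.05454.

[2] Balabdaoui, F., Groeneboom, P. and Hendrickx, K. (2019). Score estimation in the monotone single-index model. *Scand. J. Stat.* **46** 517–544.

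[3] Beare, B. K. and Fang, Z. (2017). Weak convergence of the least concave majorant of estimators for a concave distribution function. *Electron. J. Stat.* **11** 3841–3870.

[4] Cosslett, S. R. (1983). Distribution-free maximum likelihood estimator of the binary choice model. *Econometrica* **51** 765–782.

[5] Groeneboom, P. and Hendrickx, K. (2018). Current status linear regression. *Ann. Statist.* **46** 1415–1444. With supplement, arXiv:1601.00202.

[6] Groeneboom, P. and Wellner, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation*. Birkhäuser.

[7] Jankowski, H. (2014). Convergence of linear functionals of the Grenander estimator under misspecification. *Ann. Statist.* **42** 625–653.

[8] Kiefer, J. and Wolfowitz, J. (1976). Asymptotically minimax estimation of concave and convex distribution functions. *Z. Wahrsch. Verw. Gebiete* **34** 73–85.

[9] Li, G. and Zhang, C.-H. (1998). Linear regression with interval censored data. *Ann. Statist.* **26** 1306–1327.

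[10] Marshall, A. W. (1970). Discussion of Barlow and van Zwet's paper. In *Nonparametric Techniques in Statistical Inference* (M. L. Puri, ed.). Cambridge Univ. Press.

[11] Murphy, S. A., van der Vaart, A. W. and Wellner, J. A. (1999). Current status regression. *Math. Methods Statist.* **8** 407–425.

[12] Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). *Order Restricted Statistical Inference*. Wiley.

[13] Söhl, J. (2015). Uniform central limit theorems for the Grenander estimator. *Electron. J. Stat.* **9** 1404–1423.

[14] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[15] Westling, T., van der Laan, M. J. and Carone, M. (2020). Correcting an estimator of a multivariate monotone function with isotonic regression. *Electron. J. Stat.* **14** 3032–3069.

[16] Xu, M. and Otsu, T. (2020). Score estimation of monotone partially linear index model. *J. Nonparametr. Stat.* **32** 838–863.
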